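# Chiral homology and factorization algebras from one bar resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ginot, Tradler and Zeinalian showed that topological chiral homology identifies $\mathbb E_{M\times\mathbb R^d}$-algebras with locally constant factorization algebras of $E_d$-algebras on $M$. We give a short proof for every manifold $M$ and every $d$. A bar resolution writes chiral homology as a geometric realization of homologies of configuration spaces with local coefficients. Isotopy invariance, descent and siftedness follow at once. The same lemma gives the additivity needed for $d>0$, so Dunn's theorem is not assumed.

## 1. Introduction

### 1.1 The theorem

Categories are ∞-categories and colimits are homotopy colimits. Manifolds are topological and have no boundary. We fix a presentable symmetric monoidal category $\mathcal V$ whose tensor product preserves colimits in each variable. In [GTZ], $\mathcal V$ consists of chain complexes over a field of characteristic zero.

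A *disk* in an $n$-manifold $X$ is an open subset homeomorphic to $\mathbb R^n$. A *multidisk* is a finite, possibly empty, disjoint union of disks. The multidisks contained in an open set $U$ form a poset $\mathrm{Disj}(U)$.

The objects of the operad $\mathrm{Open}(X)^\otimes$ are finite tuples $\mathbf U=(U_i)_{i\in I}$ of open sets. An arrow $\mathbf U\to\mathbf U'$ is a partially defined map $f:I\to I'$ such that, for each $i'$, the $U_i$ with $f(i)=i'$ are pairwise disjoint subsets of $U'_{i'}$. Its algebras are *prefactorization algebras*. The tuples of disks span a suboperad $\mathrm{Disk}(X)^\otimes$.

An algebra over either operad is *locally constant* if it inverts every inclusion of one disk in another. Write $\mathrm{Alg}^{lc}(X;\mathcal W)$ for the locally constant $\mathrm{Disk}(X)$-algebras in a symmetric monoidal category $\mathcal W$. As in [GTZ], we use Lurie's identifications [HA, 5.4.5.9 and 5.4.5.3]

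$$\mathrm{Alg}_{\mathbb E_X}(\mathcal W)\simeq\mathrm{Alg}^{lc}(X;\mathcal W),\qquad \mathbb E_{\mathbb R^d}\simeq E_d, \tag{L}$$

and define chiral homology by

$$\int_UA=\operatorname*{colim}_{G\in\mathrm{Disj}(U)}A(G),\qquad A(D_1\sqcup\dots\sqcup D_r)=A(D_1)\otimes\dots\otimes A(D_r). \tag{1}$$

For an open cover $\mathcal U$ of $U$, let $P\mathcal U$ be the set of finite families of pairwise disjoint members of $\mathcal U$. The cover is *factorizing* if every finite subset of $U$ is covered by one such family. A prefactorization algebra $F$ is a *factorization algebra* if, for every factorizing cover of every open $U$, the map

$$\operatorname*{colim}_{(\alpha_0,\dots,\alpha_p)}\ \bigotimes_{U_0\in\alpha_0,\dots,U_p\in\alpha_p}F(U_0\cap\dots\cap U_p)\longrightarrow F(U) \tag{2}$$

is an equivalence. The colimit runs over the simplices of the simplicial set $[p]\mapsto(P\mathcal U)^{p+1}$. For chain complexes it is the Čech complex of [GTZ]. For the empty cover of $\emptyset$, condition (2) says that $F(\emptyset)$ is the unit.

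Write $\mathrm{Fac}^{lc}(X;\mathcal W)$ for the locally constant factorization algebras. The factorization homology of $F$ is $HF(F)=F(X)$.

**Theorem** ([GTZ, Theorem 6]). *Let $M$ be a manifold and $d\ge0$. For every $\mathbb E_{M\times\mathbb R^d}$-algebra $A$, the rule*
$$\mathcal{TC}_M(A):U\longmapsto\int_{U\times\mathbb R^d}A$$
*is a locally constant factorization algebra of $E_d$-algebras on $M$. Its factorization homology is $\int_{M\times\mathbb R^d}A$. The resulting functor*
$$\mathcal{TC}_M:\mathrm{Alg}_{\mathbb E_{M\times\mathbb R^d}}(\mathcal V)\longrightarrow\mathrm{Fac}^{lc}\big(M;\mathrm{Alg}_{E_d}(\mathcal V)\big)$$
*is an equivalence.*

The $E_d$-structure is given by $V\mapsto\int_{U\times V}A$ for disks $V\subset\mathbb R^d$. We will see that it makes no difference whether (2) is computed in $E_d$-algebras or in $\mathcal V$.

This is the culminating theorem of [GTZ]. The theorems on Hochschild chains stated in its introduction are proved in §6.

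### 1.2 Previous proofs

The proof in [GTZ] is an induction over handle decompositions. It uses excision for both theories and a gluing theorem for factorization algebras. Complete proofs of gluing in the locally constant case came later [Ma, KSW].

The shortest earlier route I know has two parts.

1. **Descent.** Matsuoka [Ma] works with the ∞-category of disks embedded in $X$, using Lurie's cofinality and siftedness theorems for it [HA, 5.5.2.13 and 5.5.2.15]. Alternatively, one proves that this category is a localization of $\mathrm{Disj}(X)$. That theorem is due to Ayala and Francis [AF], with details supplied in [Ar, KSW]. General criteria for such localizations appear in [ACP].

2. **Additivity, for $d>0$.** Ginot [Gi] deduces it from the Dunn–Lurie theorem [HA, 5.1.2.2]. There are other proofs by Matsuoka [Ma] and by Ayala and Berry [AB]. Carmona and Švraka [CS] use Harpaz's weak operads [Ha], followed by descent for categories of algebras.

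### 1.3 What is new

The contribution is the proof. We derive both parts from one statement about posets, Lemma 2, whose proof is a bar resolution. We do not use handles, excision, gluing of algebras, the theorems on embedded disks listed above, approximations of operads, or the Dunn–Lurie theorem. The identification (L) serves only to translate the statement into one about disk algebras, as it does in [GTZ] and [Ma].

The idea behind Lemma 2 comes from manifold calculus. Weiss [We, §3] identifies posets of multidisks with configuration spaces and studies Kan extensions by means of a double category. Pryor [Pr] and Songhafouo Tsopméné and Stanley [ST] extend this to other bases. Our resolution is a compressed form of that argument. The columns in §4 are a variant of the wreath products used in [HA, Ha], but we need no theorem about wreath products.

### 1.4 Standard tools

Besides general category theory, we use three facts.

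**(N) The nerve theorem** [HA, A.3.1]. Let $c\mapsto Y_c$ be a functor from a small category to the open subsets of a space $Y$. Suppose that for every $y\in Y$ the full subcategory $\{c:y\in Y_c\}$ is weakly contractible. Then $\operatorname{colim}_cY_c\to Y$ is a weak equivalence. This applies to any basis of $Y$, since the members containing a given point form a codirected poset.

**(K) Operadic Kan extension** [HA, 3.1.1.15–16 and 3.1.3.2–3]. Suppose that the colimits (1) exist and are preserved by tensoring with any object. Then they form a prefactorization algebra $\int A$, and maps $\int A\to F$ are the same as maps $A\to F|_{\mathrm{Disk}}$.

**(S) Categories of algebras** [HA, §§3.2.2–3.2.4]. The categories of $E_d$-algebras and of commutative algebras in $\mathcal V$ are cocomplete and symmetric monoidal. Their forgetful functors are conservative, are symmetric monoidal, and preserve sifted colimits.

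## 2. The resolution

Let $\mathrm{Conf}(U)$ be the disjoint union, over $r\ge0$, of the spaces of $r$-element subsets of $U$. An inclusion of multidisks is a *thickening* if it is bijective on components.

**Lemma 1.** *If $G\subset H$ is a thickening and $Z$ is a manifold, then $\mathrm{Conf}(Z\times G)\to\mathrm{Conf}(Z\times H)$ is a homotopy equivalence.*

*Proof.* Call a thickening $G\subset H$ *round* if each component of $G$ is the unit ball under some homeomorphism of the corresponding component of $H$ with $\mathbb R^n$. In that case $x\mapsto x/(1-t|x|)$ deforms the inclusion, through injections, to a homeomorphism. This proves the claim for round thickenings.

In general, choose thickenings $E'\subset E\subset G$ with $E$ round in $H$ and $E'$ round in $G$. Apply the two-out-of-six property to $E'\subset E\subset G\subset H$. ∎

For a multidisk $G$, let $G^\circ\subset\mathrm{Conf}(X)$ consist of the subsets of $G$ with exactly one point in each component. It is open, and it is contractible because it is the product of the components. We have $G^\circ\subset H^\circ$ exactly when $G\subset H$ is a thickening.

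We make three definitions.

* A set $\mathcal B$ of multidisks is a *Weiss basis* if the $G^\circ$, for $G\in\mathcal B$, form a basis of $\mathrm{Conf}(X)$. That is, every finite set has arbitrarily small neighbourhoods in $\mathcal B$ with one component around each point. An example is $\mathrm{Disj}(X)$.
* A functor on the poset $\mathcal B$ is *locally constant* if it inverts thickenings.
* A functor $c\mapsto U_c$ from a small category to the open subsets of $U$ is a *Weiss diagram* if $\{c:T\subset U_c\}$ is weakly contractible for every finite $T\subset U$. This condition is essentially the one in [Ma].

**Lemma 2.** *Let $\mathcal B$ be a Weiss basis of $X$, and let $A:\mathcal B\to\mathcal C$ be a locally constant functor to a cocomplete category. For open $U\subset X$ put*
$$F(U)=\operatorname*{colim}_{G\in\mathcal B,\ G\subset U}A(G).$$

*(a) If $U\subset U'$ induces a weak equivalence on $\mathrm{Conf}$, then $F(U)\to F(U')$ is an equivalence.*

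*(b) For every Weiss diagram in $U$, the map $\operatorname{colim}_cF(U_c)\to F(U)$ is an equivalence.*

*Proof.* For a $\mathcal C$-valued local system $L$ on $\mathrm{Conf}(X)$, consider homology with local coefficients:
$$C_L(U)=\operatorname*{colim}_{\mathrm{Conf}(U)}L.$$
This functor satisfies (a). It also satisfies (b): by (N) we have $\operatorname{colim}_c\mathrm{Conf}(U_c)\simeq\mathrm{Conf}(U)$, and $Y\mapsto\operatorname{colim}_YL$ preserves colimits of spaces over $\mathrm{Conf}(X)$. Both properties pass to colimits of functors. So it suffices to write $F$ as a geometric realization of functors $C_L$.

Let $j:\mathcal I\to\mathcal B$ be the subcategory with all the objects and only the thickenings as arrows. Let $\mathcal I(U)$ be its part contained in $U$. Applying (N) to the basis of contractible sets $G^\circ$ gives equivalences, natural in $U$,
$$|\mathcal I(U)|\xleftarrow{\ \simeq\ }\operatorname*{colim}_{G\in\mathcal I(U)}G^\circ\xrightarrow{\ \simeq\ }\mathrm{Conf}(U).$$
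Thus a functor $L:\mathcal I\to\mathcal C$ that inverts all arrows is a local system on $\mathrm{Conf}(X)$. Let $e:\mathcal B\to\mathrm{Open}(X)$ be the inclusion. The pointwise formula for left Kan extension gives
$$(e_!j_!L)(U)=\operatorname*{colim}_{\mathcal I(U)}L=C_L(U).$$
In particular $j_!L=C_L|_{\mathcal B}$, which is locally constant by Lemma 1. Hence **$j_!j^*$ preserves locally constant functors.**

Now take the bar resolution
$$A_p=(j_!j^*)^{p+1}A,\qquad A_\bullet\longrightarrow A.$$
After applying $j^*$, it is split by the unit of the adjunction. Since $j$ is bijective on objects, it follows that $|A_\bullet|\simeq A$. Moreover $A_p=j_!L_p$, where $L_p=j^*(j_!j^*)^pA$ inverts all arrows by the previous paragraph. Therefore $F=e_!A=|e_!A_\bullet|$, and $e_!A_p=C_{L_p}$. ∎

## 3. From disks to all open sets

**Lemma 3.** *The localization of $\mathrm{Disj}(U)$ at the thickenings is sifted. So the colimit of a locally constant functor on $\mathrm{Disj}(U)$ is a sifted colimit.*

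*Proof.* The localization is nonempty. Localizations are cofinal and commute with finite products [Ci, §7.1]. Cofinality of the diagonal therefore means that
$$\operatorname*{colim}_GB(G,G)\longrightarrow\operatorname*{colim}_{G,H}B(G,H)$$
is an equivalence for every locally constant space-valued functor $B$ on $\mathrm{Disj}(U)^2=\mathrm{Disj}(U\amalg U)$. This is Lemma 2(b) for the diagram $G\mapsto G\amalg G$. That diagram is Weiss because the multidisks containing a given finite set form a codirected poset. ∎

**Proposition 4.** *Let $\mathcal W$ be a cocomplete symmetric monoidal category whose tensor product preserves sifted colimits in each variable. Then restriction*
$$\mathrm{Fac}^{lc}(X;\mathcal W)\longrightarrow\mathrm{Alg}^{lc}(X;\mathcal W)$$
*is an equivalence with inverse $\int$.*

*Proof.* Let $A\in\mathrm{Alg}^{lc}(X;\mathcal W)$. By Lemma 3, (K) applies. For a multidisk $G$ we have $\int_GA=A(G)$, since $G$ is terminal in $\mathrm{Disj}(G)$. So $\int A$ is locally constant and restricts to $A$.

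For disjoint $U$ and $V$ we have $\mathrm{Disj}(U\sqcup V)=\mathrm{Disj}(U)\times\mathrm{Disj}(V)$. The structure map $\int_UA\otimes\int_VA\to\int_{U\sqcup V}A$ is the colimit of the equivalences $A(G)\otimes A(H)\to A(G\sqcup H)$, so it is an equivalence. Hence the diagram in (2) is $\int A$ applied to
$$(\alpha_0,\dots,\alpha_p)\longmapsto\Big(\bigcup\alpha_0\Big)\cap\dots\cap\Big(\bigcup\alpha_p\Big). \tag{3}$$

This is a Weiss diagram. Indeed, for finite $T\subset U$, let $S\subset P\mathcal U$ be the nonempty set of families covering $T$. The simplices whose open set contains $T$ are those of the contractible simplicial set $[p]\mapsto S^{p+1}$. By Lemma 2(b), $\int A$ is a factorization algebra.

Conversely, let $F\in\mathrm{Fac}^{lc}(X;\mathcal W)$. The counit $\varepsilon:\int(F|_{\mathrm{Disk}})\to F$ is a map of factorization algebras, and it is an equivalence on disks and on $\emptyset$. By (2), it is an equivalence on $U$ whenever it is so on all finite intersections of members of some factorizing cover of $U$.

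If $U$ lies in a disk, use the cover by all open coordinate rectangles in $U$. Their intersections are disks or empty. For general $U$, use the cover by all disks in $U$. Their intersections lie in disks, so the previous case applies. ∎

By (S), the proposition applies to $\mathcal W=\mathrm{Alg}_{E_d}(\mathcal V)$. It shows that a locally constant $F$ satisfies (2) exactly when $\varepsilon$ is an equivalence. By Lemma 3 and (S), this can be tested in $\mathcal V$. Thus:

> **(∗)** A locally constant prefactorization algebra of $E_d$-algebras is a factorization algebra if and only if its underlying prefactorization algebra in $\mathcal V$ is one.

## 4. Products

The product of tuples is $\mu(\mathbf U,\mathbf V)=(U_i\times V_j)_{(i,j)\in I\times J}$. A product of two disks is called a *box*.

**Proposition 5.** *For manifolds $M$ and $N$, restriction along $\mu$ is an equivalence*
$$\mathrm{Alg}^{lc}(M\times N;\mathcal V)\longrightarrow\mathrm{Alg}^{lc}\big(M;\mathrm{Alg}^{lc}(N;\mathcal V)\big).$$

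*Proof.* Put $\mathcal O=\mathrm{Disk}(M)^\otimes$ and $\mathcal K=\mathrm{Disk}(N)^\otimes$. Define two full subcategories:

* $\mathcal D\subset\mathcal O$ consists of the tuples of pairwise disjoint disks.
* $\mathcal T\subset\mathrm{Disk}(M\times N)^\otimes$ consists of the tuples of boxes in which any two first factors are equal or disjoint.

The entries of an object of $\mathcal T$ with a given first factor form a *column*. We have a commutative square
$$\begin{array}{ccc}
\mathcal D\times\mathcal K&\xrightarrow{\ \mu\ }&\mathcal T\\
\downarrow&&\downarrow\\
\mathcal O\times\mathcal K&\xrightarrow{\ \mu\ }&\mathrm{Disk}(M\times N)^\otimes.
\end{array}$$

Every tuple has a projection to each of its entries, namely the arrow defined only on that entry. The entries of a pair $(\mathbf U,\mathbf V)$ are the pairs $(U_i,V_j)$. On any of these categories, call a space-valued functor a *monoid* if the projections identify its value on each object with the product of its values on the entries. Call it *locally constant* if it inverts all inclusions between single entries.

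Steps 1–3 show that the left, top and right arrows of the square induce equivalences on locally constant monoids. Hence so does the bottom arrow. Step 4 passes from spaces to $\mathcal V$.

Steps 1 and 2 are formal and hold for all monoids. In both, the two categories have the same single entries and the same inclusions between them. So restriction is conservative on monoids and detects local constancy. It then suffices to show that the right Kan extension of a monoid $Y$ takes each tuple, via the projections, to the product of the values of $Y$ on its entries. For then the extension is a monoid and the counit is invertible.

**Step 1: the left arrow.** Let $Y$ be a monoid on $\mathcal D$, and let $\mathbf U=(U_i)_{i\in I}\in\mathcal O$. The right Kan extension at $\mathbf U$ is the limit of $Y(\mathbf U')$ over arrows $\mathbf U\to\mathbf U'$ with $\mathbf U'\in\mathcal D$.

Let $P$ be the poset of subsets $J\subset I$ whose subtuple $\mathbf U_J$ lies in $\mathcal D$, ordered by reverse inclusion. The functor $J\mapsto(\mathbf U\to\mathbf U_J)$ has a right adjoint, which sends an arrow to its domain of definition. So the limit can be computed over $P$. There the functor is $J\mapsto\prod_{i\in J}Y(U_i)$, which is right Kan extended from the singletons. Its limit is therefore $\prod_{i\in I}Y(U_i)$, as required.

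Thus $\mathcal O$ and $\mathcal D$ have the same monoids. A monoid on $\mathcal O\times\mathcal K$ is a monoid on $\mathcal K$ with values in monoids on $\mathcal O$, and likewise for $\mathcal D$. This settles the left arrow.

We restate the computation for use in Step 2. Let $h^{\mathbf U}=\mathrm{Hom}_{\mathcal O}(\mathbf U,-)|_{\mathcal D}$, pointed by the nowhere defined arrow $0$. The Kan extension at $\mathbf U$ is the space $\mathrm{Nat}(h^{\mathbf U},Y)$ of unpointed natural transformations. The one-point functor is corepresented by the empty tuple, on which $Y$ is contractible. So $\mathrm{Nat}(-,Y)$ takes wedges to products, and we have shown that
$$\mathrm{Nat}(-,Y)\ \text{ inverts }\ \bigvee_ih^{U_i}\longrightarrow h^{\mathbf U}. \tag{4}$$
The wedge is the subfunctor of arrows defined on at most one entry.

**Step 2: the top arrow.** Let $Y$ be a monoid on $\mathcal D\times\mathcal K$. Its right Kan extension at $\mathbf B\in\mathcal T$ is $\mathrm{Nat}(H^{\mathbf B},Y)$, where $H^{\mathbf B}=\mathrm{Hom}_{\mathcal T}(\mathbf B,\mu(-))$. Write the columns of $\mathbf B$ as $\mathbf B_i=\mu(U_i,\mathbf V_i)$. We claim that
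$$\mathrm{Nat}(-,Y)\ \text{ inverts }\ \bigvee_iH^{\mathbf B_i}\longrightarrow H^{\mathbf B}. \tag{5}$$

Let $\mathbf U'\in\mathcal D$. Each $U_i$ lies in at most one entry of $\mathbf U'$, and boxes in different columns are disjoint. So an arrow $\mathbf B\to\mu(\mathbf U',\mathbf V')$ is exactly a family of arrows $\mathbf V_i\to\mathbf V'$, the $i$th being $0$ unless $U_i$ lies in an entry of $\mathbf U'$.

Fix $\mathbf V'$. Let $\widetilde{\mathbf U}\in\mathcal O$ contain one copy of $U_i$ for each nonzero arrow $\mathbf V_i\to\mathbf V'$. An arrow $\widetilde{\mathbf U}\to\mathbf U'$ is defined on at most one copy of each $U_i$, since two copies would have the same target and are not disjoint. Consequently
$$H^{\mathbf B}(-,\mathbf V')\cong h^{\widetilde{\mathbf U}}$$
as functors on $\mathcal D$. Under this isomorphism, the map in (5) becomes the map in (4) for $\widetilde{\mathbf U}$.

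For any $H$, the space $\mathrm{Nat}(H,Y)$ is naturally the limit, over arrows $\mathbf V'\to\mathbf V''$ of $\mathcal K$, of the spaces $\mathrm{Nat}\big(H(-,\mathbf V'),Y(-,\mathbf V'')\big)$. This is the end formula [GHN, Proposition 5.1]. Each $Y(-,\mathbf V'')$ is a monoid on $\mathcal D$, so (4) implies (5).

For a single column, the description of arrows above shows that $H^{\mathbf B_i}$ is the quotient of the functor corepresented by $(U_i,\mathbf V_i)$ by the wedge of those corepresented by $(U_i,\emptyset)$ and $(\emptyset,\mathbf V_i)$. Here $\emptyset$ is the empty tuple. Since $Y$ is contractible on these last two objects and on $(\emptyset,\emptyset)$, Yoneda's lemma gives $\mathrm{Nat}(H^{\mathbf B_i},Y)\simeq Y(U_i,\mathbf V_i)$. Together with (5), this yields the required formula
$$\mathrm{Nat}(H^{\mathbf B},Y)\simeq\prod_iY(U_i,\mathbf V_i)\simeq\prod_{i,j}Y(U_i,V_{ij}).$$

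**Step 3: the right arrow.** Let $Y$ be a locally constant monoid on $\mathcal T$, and let $\overline Y$ be its *left* Kan extension. For a tuple of disks $\mathbf W=(W_l)$, the space $\overline Y(\mathbf W)$ is a colimit over arrows $\mathbf B\to\mathbf W$ with $\mathbf B\in\mathcal T$. The everywhere defined arrows are cofinal, because their inclusion has a left adjoint given by restriction to the domain of definition. They form a category equivalent to a poset $\mathcal B$ of multidisks in the manifold $\coprod_lW_l$, and $Y$ is locally constant on $\mathcal B$.

This poset is a Weiss basis. Given finitely many points $(x_t,y_t)$ of $\coprod_l W_l$, choose small boxes $U_t\times V_t$ around them, with $U_s=U_t$ if $x_s=x_t$ and $U_s\cap U_t=\emptyset$ otherwise.

In particular, there is a tuple $\mathbf B=(B_l)\in\mathcal T$ with $B_l\subset W_l$ for each $l$. For any such tuple, $\coprod B_l\subset\coprod W_l$ is a thickening. By Lemmas 1 and 2(a),
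$$Y(\mathbf B)\longrightarrow\overline Y(\mathbf W)$$
is an equivalence. Applying this to $\mathbf W$ and to each $W_l$ shows that $\overline Y$ is a monoid. Applying it to a box $B\subset W\subset W'$ shows that $\overline Y$ is locally constant.

Since $\mathcal T$ is a full subcategory, $\overline Y$ restricts to $Y$. Restriction is conservative on locally constant monoids because every disk contains a box. So it is an equivalence.

**Step 4: coefficients.** Monoids make sense in any category $\mathcal C$ with finite products. Working pointwise, the bottom arrow induces an equivalence on locally constant monoids in presheaves on $\mathcal C$. Such a monoid takes values in $\mathcal C$ exactly when its values on boxes are representable. So the equivalence holds for $\mathcal C$. We enlarge the universe when necessary.

Let $\mathcal Z\to\mathrm{Cat}_\infty$ be the universal cocartesian fibration. Its objects are categories with a chosen object. It has finite products, and a cone over a product cone is a product cone exactly when its legs are cocartesian.

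The fibration $\mathcal V^\otimes\to\mathrm{Fin}_*$ is the pullback of $\mathcal Z$ along $I\mapsto\mathcal V^I$. An algebra is a functor to $\mathcal V^\otimes$ over $\mathrm{Fin}_*$ that takes projections to cocartesian arrows. By the definition of the pointwise tensor product [HA, 3.2.4.1 and 3.2.4.4], an $\mathcal O$-algebra in $\mathcal K$-algebras is such a functor on $\mathcal O\times\mathcal K$.

Thus each side of the proposition is the fibre of
$$\{\text{locally constant monoids in }\mathcal Z\}\longrightarrow\{\text{locally constant monoids in }\mathrm{Cat}_\infty\}$$
over the monoid given by $\mathcal V$. Restriction along $\mu$ is an equivalence on the source and on the target, hence on the fibres. ∎

## 5. Proof of the theorem

Put $\mathcal W=\mathrm{Alg}^{lc}(\mathbb R^d;\mathcal V)\simeq\mathrm{Alg}_{E_d}(\mathcal V)$. Given $A\in\mathrm{Alg}^{lc}(M\times\mathbb R^d;\mathcal V)$, restrict $\int A$ along
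$$\mu:\mathrm{Open}(M)^\otimes\times\mathrm{Disk}(\mathbb R^d)^\otimes\longrightarrow\mathrm{Open}(M\times\mathbb R^d)^\otimes.$$
By Lemmas 1 and 2(a), the algebra $V\mapsto\int_{U\times V}A$ is locally constant for every open $U\subset M$. We obtain a prefactorization algebra $\mathcal{TC}_M(A)$ in $\mathcal W$, functorially in $A$. It is locally constant, and its value on $M$ is $\int_{M\times\mathbb R^d}A$.

Multiplying a factorizing cover of $U$ by $\mathbb R^d$ gives a factorizing cover of $U\times\mathbb R^d$. So $\mathcal{TC}_M(A)$ is a factorization algebra, by Proposition 4 and (∗).

Finally, consider
$$\mathrm{Alg}^{lc}(M\times\mathbb R^d;\mathcal V)\xrightarrow{\ \mathcal{TC}_M\ }\mathrm{Fac}^{lc}(M;\mathcal W)\xrightarrow{\ \text{restrict}\ }\mathrm{Alg}^{lc}(M;\mathcal W).$$
The second functor is an equivalence by Proposition 4. The composite is the equivalence of Proposition 5. Hence $\mathcal{TC}_M$ is an equivalence. ∎

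## 6. The Hochschild theorems

For completeness we prove Theorems 1, 2, 4 and 5 of [GTZ]. No novelty is claimed here. The argument for the first two is the one indicated in [GTZ]. The other two rest on Pirashvili's description of Hochschild chains by finite sets [Pi]; compare [Ho, §5].

Let $A$ be a CDGA over a field of characteristic zero. CDGAs model commutative algebras in chain complexes [HA, 7.1.4.11]. For a simplicial set $X$, the algebra $CH_X(A)$ is the total complex of $[p]\mapsto A^{\otimes X_p}$ with the shuffle product. For a topological space one uses its singular set.

**Theorems 1 and 2 of [GTZ].** *The functor $CH$ is the unique bifunctor that has value $A$ on a point, naturally in $A$, and preserves coproducts and homotopy pushouts in the space variable.*

*Proof.* Totalization preserves levelwise quasi-isomorphisms. It therefore induces a functor on simplicial commutative algebras [HA, 1.3.4.25], which is geometric realization on underlying complexes. If $B$ is the colimit of a simplicial algebra $B_\bullet$, the natural maps $\mathrm{Tot}(B_\bullet)\to\mathrm{Tot}(\mathrm{const}\,B)\leftarrow B$ are equivalences by (S).

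Now $A^{\otimes S}$ is the coproduct of $S$ copies of $A$, and $X=\operatorname{colim}_pX_p$. So $CH_X(A)$ is the tensor $X\otimes A$, which preserves colimits in $X$. Conversely, a functor on spaces that preserves coproducts and pushouts preserves all colimits. Evaluation at the point is an equivalence from such functors to the target category [HTT, 4.4.2.7 and 5.1.5.6]. ∎

**Lemma 6.** *For a Weiss diagram in any topological space $U$, the map $\operatorname{colim}_cCH_{U_c}(A)\to CH_U(A)$ is an equivalence, the colimit being taken in complexes.*

*Proof.* As a functor to complexes, $X\mapsto CH_X(A)$ preserves sifted colimits. Hence it is left Kan extended from finite sets [HTT, 5.5.8.15]. It is thus obtained by applying a colimit-preserving functor to the presheaf $S\mapsto X^S$ on finite sets. By (N), $\operatorname{colim}_cU_c^S\simeq U^S$ for every finite $S$. ∎

**Theorem 4 of [GTZ].** *On any topological space, $U\mapsto CH_U(A)$ is a factorization algebra.*

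*Proof.* It takes disjoint unions to tensor products. So (2) follows from Lemma 6 applied to the Weiss diagram (3). The good cover hypothesis of [GTZ] is not needed. ∎

**Theorem 5 of [GTZ].** *For a manifold $M$, we have $\int_{M\times\mathbb R^d}A\simeq CH_M(A)$ as $E_d$-algebras.*

*Proof.* Here $A$ is regarded as a constant disk algebra. This agrees with the algebra obtained from any framing, since the commutative operad is terminal. The maps $U\to\mathrm{pt}$ identify the restriction of $U\mapsto CH_U(A)$ to disks with this constant algebra.

By (K) we get a map of prefactorization algebras $\int A\to CH_{(-)}(A)$ on $M\times\mathbb R^d$. It is an equivalence by Lemma 6 applied to $\mathrm{Disj}(U)$. Finally, the projections $M\times V\to M$ identify the $\mathrm{Disk}(\mathbb R^d)$-algebra $V\mapsto CH_{M\times V}(A)$ with the constant algebra $CH_M(A)$. ∎
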